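\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wg}{\operatorname{Wg}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Sy}[1]{\mathcal{S}_{#1}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Main Theorem}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Trace polynomials on unitary groups, the Laplacian
and the Itzykson--Zuber integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Collins' theorem that unitary matrix models
converge, as power series, when the dimension tends to infinity. The proof
uses one integration by parts and the invertibility of a triangular matrix.
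It involves no representation theory, enumeration or concentration of
measure, and it yields asymptotic freeness as well.

We then reprove Collins' explicit formula for
\[
\lim_{d\to\infty}\frac{\partial^q}{\partial z^q}\,
d^{-2}\log\int_{\UU_d}e^{zd\Tr(XUYU^*)}dU\,\Big|_{z=0}.
\]
For this we derive the Weingarten formula without Schur--Weyl duality, and
the closed form of the coefficients without counting constellations.
\end{abstract}

\section{Introduction}

This paper is concerned with a theorem of Collins \cite{Co}. Guionnet and
Zeitouni \cite{GZ} had shown that the normalized logarithm of the
Itzykson--Zuber integral converges for bounded Hermitian matrices. Collins
showed that, at the level of Taylor coefficients, convergence holds for all
polynomial matrix models on the unitary group $\UU_d$, with no assumption of
boundedness or self-adjointness.

Write $\tr=d^{-1}\Tr$. Let $W=(W_i)$ be a family of deterministic
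$d\times d$ matrices, given for each $d$, which has a \emph{limit
distribution}: the normalized trace of each word in the $W_i$ converges as
$d\to\infty$. Let $U_1,\ldots,U_k$ be independent Haar unitaries. A
\emph{trace polynomial} is a polynomial, with complex coefficients independent
of $d$, in the normalized traces of words in the $U_j,U_j^*,W_i$. The result
is the following \cite[Theorem 4.1]{Co}.

\begin{ThmA}
Let $A$ and $B$ be trace polynomials. Every Taylor coefficient at $z=0$ of
each of the functions
\[
d^{-2}\log E\big(e^{zd^2A}\big)\qquad\text{and}\qquad
\frac{E\big(e^{zB+zd^2A}\big)}{E\big(e^{zd^2A}\big)}
\]
has a finite limit as $d\to\infty$. The limit depends only on the limit
distribution of $W$ and on $A$ (respectively on $A$ and $B$).
\end{ThmA}

The difficulty is that the $q$-th coefficient of the first function is a sum
of terms of order $d^{2q-2}$, which have to cancel. The known proofs are of
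two kinds.

Those of the first kind expand the moments by the Weingarten formula, expand
the Weingarten function over factorizations of permutations, extract the
connected terms, and bound them by a genus inequality. This is the route of
\cite{Co}; see also \cite{CMSS}. It was streamlined with monotone
factorizations by Goulden, Guay-Paquet and Novak \cite{GGN1} for the
Itzykson--Zuber integral, and by Buc-d'Alch\'e \cite{Bu} for general
polynomials. The recent extension to smooth potentials \cite{CN} also starts
from the Weingarten calculus.

Those of the second kind, due to Collins, Guionnet and Maurel-Segala
\cite{CGM} and to Guionnet and Novak \cite{GN}, use Schwinger--Dyson
equations. They treat real potentials and bounded matrices, and in that case
they prove more, namely convergence for small real $z$. The paper \cite{GN} is
the closest to ours. There, the equations form a hierarchy which links
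cumulants of different orders. It is solved by inverting an operator on a
completed space of polynomials, with a priori bounds supplied by concentration
of measure.

In Section~\ref{s:lap} we invert instead the Laplacian of $\UU_d^k$ itself, on
polynomials in several traces. It acts on finite dimensional spaces, where it
is triangular up to $O(d^{-2})$. One integration by parts then expresses each
Taylor coefficient through the previous one, by an identity in which no
positive power of $d$ occurs. Thus no cancellation is left to prove, and no a
priori bound is needed. That section is the whole proof of the Main Theorem,
and it quotes no other result.

We have not found this argument in the literature, but its ingredients are
known. The action of the Laplacian on trace polynomials comes from the study
of the heat kernel \cite{Ra,Le,DHK,Ce}. Alternating an inverse Laplacian with
a product of gradients is the method of Nourdin and Peccati \cite{NP} for
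cumulants on Wiener space, and of L\"uscher \cite{Lu} for trivializing maps in
lattice gauge theory.

Section~\ref{s:free} deduces the asymptotic freeness theorem of \cite{Co}.
Section~\ref{s:iz}, which is independent of the two preceding ones, gives the
explicit part of Collins' result.

\begin{Thm*}
Let $A=\tr(XUYU^*)$, where $X$ and $Y$ have limit moments. The $q$-th
derivative at $0$ of $d^{-2}\log E(e^{zd^2A})$ converges to a sum over planar
pairs of permutations of $q$ points. Its coefficients are sums of products of
the numbers
\begin{equation}\label{gamma}
\gamma(\alpha_1,\ldots,\alpha_\ell)=(-1)^{m+\ell}\,
\frac{(2m+\ell-3)!}{(2m)!}\prod_{i=1}^{\ell}\alpha_i\binom{2\alpha_i}{\alpha_i},
\qquad m=\sum_i\alpha_i .
\end{equation}
\end{Thm*}

The precise statement is Theorem~\ref{t:iz}. On the way we reprove the exact
integration formula of \cite{Co} (Theorem~\ref{t:wg}). Formula \eqref{gamma}
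goes back to O'Brien and Zuber \cite{OZ}, who started from \cite{BG}. Collins
deduces it from the enumeration of planar constellations \cite{BMS}, and
\cite{GGN2} verifies it against a join-cut equation. We obtain it by
differentiating a quadratic equation with respect to $d$.

\section{Integrals of trace polynomials on $\UU_d$}\label{s:lap}

\subsection{Reduction to one statement}

Only finitely many $W_i$ occur in $A$ and $B$, so we assume that $W$ is
finite. Let $\cA$ be the commutative polynomial algebra over $\mathbb C$ with
one indeterminate $\tr m$ for each nonempty word $m$ in the letters
$U_j,U_j^*,W_i$, taken up to cyclic rotation. Words are not reduced, and the
trace of the empty word is $1$. For each $d$, an element of $\cA$ defines a
function on $\UU_d^k$, which we denote by the same letter.

Fix $A\in\cA$. For $z$ near $0$ put
\[
E_z(f)=\frac{E\big(fe^{zd^2A}\big)}{E\big(e^{zd^2A}\big)} .
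\]

\begin{Thm}\label{t:tilt}
For all $f\in\cA$ and $n\geq0$, the coefficient $[z^n]E_z(f)$ has a finite
limit as $d\to\infty$, which depends only on $n$, $f$, $A$ and the limit
distribution of $W$.
\end{Thm}

We first deduce the Main Theorem.

\begin{proof}[Proof of the Main Theorem]
The first function vanishes at $0$ and its derivative is $E_z(A)$. The second
is $E_z(e^{zB})=\sum_{r\geq 0}z^rE_z(B^r)/r!$, and $B^r\in\cA$.
\end{proof}

\subsection{The Laplacian and its inverse}

Let $(H_a)$ be a basis of the Hermitian matrices with
$\Tr(H_aH_b)=\delta_{ab}/d$. Then
$\sum_a(H_a)_{rs}(H_a)_{tu}=\delta_{ru}\delta_{st}/d$, so for all matrices
$x,y$,
\begin{equation}\label{magic}
\sum_aH_axH_a=\tr(x)\,I,\qquad
\sum_a\tr(H_ax)\tr(H_ay)=d^{-2}\tr(xy).
\end{equation}
Let $\partial_{j,a}$ be the derivative at $t=0$ along
$U_j\mapsto e^{itH_a}U_j$. It sends $U_j$ to $iH_aU_j$ and $U_j^*$ to
$-iU_j^*H_a$. Put
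\[
L=-\sum_{j,a}\partial_{j,a}^2,\qquad
\Gamma(f,g)=d^2\sum_{j,a}\partial_{j,a}f\;\partial_{j,a}g .
\]
By invariance of the Haar measure, every derivative $\partial_{j,a}h$ has mean
zero. Hence, for smooth $g$ and $h$,
\begin{equation}\label{ibp}
E(h\,Lg)=d^{-2}E\,\Gamma(h,g).
\end{equation}

For a monomial $f=\tr m_1\cdots\tr m_r$, let $\nu(f)$ be its number of unitary
letters, and let $s(f)=\sum_i|m_i|^2$, where $|m|$ is the length of $m$. Let
$\cA_N$ be the span of the monomials with $\sum_i|m_i|\leq N$. It has finite
dimension.

\begin{Lem}\label{l:cut}
The form $\Gamma$ is induced by a bilinear map $\cA\times\cA\to\cA$ which is
independent of $d$ and of the values of the $W_i$. There are linear maps $S,J$
of $\cA$, with the same independence and preserving each $\cA_N$, such that
for every monomial $f$,
\begin{equation}\label{lap}
Lf=\nu(f)f+Sf+d^{-2}Jf .
\end{equation}
Moreover $Sf$ is a combination of monomials $f'$ with $s(f')<s(f)$, and
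$Sf=Jf=0$ if $\nu(f)=0$.
\end{Lem}

\begin{proof}
The derivative $\partial_{j,a}\tr m$ is a sum of terms $\pm i\tr(H_am')$,
where $m'$ is a rotation of $m$. So the second identity in \eqref{magic} and
the Leibniz rule give the claim about $\Gamma$.

In $Lf$, the two derivatives act on one letter, on two letters in different
traces, or on two letters in the same trace. In the first case
$\sum_aH_a^2=I$ gives $\nu(f)f$. In the second case, \eqref{magic} joins the
two traces into one, with a factor $d^{-2}$. This defines $J$. In the third
case, \eqref{magic} cuts the trace in two. With $U=U_j$, a pair of letters
contributes as follows:
\begin{equation}\label{cuts}
\begin{aligned}
\tr(UxUy)&\longmapsto 2\tr(Ux)\tr(Uy),\\
\tr(U^*xU^*y)&\longmapsto 2\tr(U^*x)\tr(U^*y),\\
\tr(UxU^*y)&\longmapsto -2\tr(x)\tr(y).
\end{aligned}
\end{equation}
In the last line we used $\tr(UxU^*)=\tr x$. This defines $S$. Each of the
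three operations strictly decreases $s$.
\end{proof}

From now on $L$ also denotes the map of $\cA$ defined by \eqref{lap}. Let $P$
be the projection of $\cA$ that fixes the monomials with $\nu(f)=0$ and kills
the others. Note that $Pf$ is a constant function on $\UU_d^k$.

\begin{Lem}\label{l:inv}
Fix $N$. For large $d$, the map $L+P$ is invertible on $\cA_N$, and its inverse
$K_d$ converges as $d\to\infty$. For $f\in\cA_N$ we have, as functions on
$\UU_d^k$,
\begin{equation}\label{poisson}
E(f)=PK_df,\qquad f=E(f)+LK_df .
\end{equation}
\end{Lem}

\begin{proof}
Order the monomials by increasing $s$. By Lemma~\ref{l:cut}, the matrix of
$L+P$ is the sum of $d^{-2}J$ and of a fixed triangular matrix with diagonal
entries $\max(\nu(f),1)$. The latter is invertible, which proves the first
claim. Now $f=PK_df+LK_df$. The first term is constant, and the second has
mean zero by \eqref{ibp}.
\end{proof}

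We can now prove Theorem~\ref{t:tilt}.

\begin{proof}[Proof of Theorem~\ref{t:tilt}]
With $h=e^{zd^2A}$, formula \eqref{ibp} reads
$E_z(Lg)=zE_z(\Gamma(A,g))$. Take $g=K_df$ and use \eqref{poisson}. For large
$d$ we get
\begin{equation}\label{key}
E_z(f)=PK_df+z\,E_z\big(\Gamma(A,K_df)\big).
\end{equation}
Both $PK_df$ and $\Gamma(A,K_df)$ are combinations of finitely many fixed
monomials, with convergent coefficients that do not depend on the values of
the $W_i$. The monomials of $PK_df$ are products of normalized traces of words
in $W$, so they converge. This is the case $n=0$. For $n\geq1$, we have
$[z^n]E_z(f)=[z^{n-1}]E_z(\Gamma(A,K_df))$, and we conclude by induction on
$n$.
\end{proof}

\begin{Rem}
The entries of $K_d$ are rational functions of $d^{-2}$, regular at $0$. So the
proof shows more: for large $d$, each Taylor coefficient in the Main Theorem is
a polynomial in the moments of $W$ whose coefficients are such rational
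functions. Theorem~\ref{t:tilt} also covers the quotient
$E(Be^{zd^2A})/E(e^{zd^2A})$, although a remark in \cite[Section 4]{Co}
suggests otherwise.
\end{Rem}

\section{An application to asymptotic freeness}\label{s:free}

For $f\in\cA$ put $\phi(f)=\lim_dE(f)$, which exists by Lemma~\ref{l:inv}. The
next statement is \cite[Theorems 3.1 and 3.5]{Co}. Its first part goes back to
Voiculescu \cite{Vo} and Xu \cite{Xu}.

\begin{Thm}\label{t:free}
\begin{itemize}
\item[(i)] The families $W,\{U_1,U_1^*\},\ldots,\{U_k,U_k^*\}$ are free for the
limit state $x\mapsto\phi(\tr x)$.
\item[(ii)] If $W$ is closed under adjoints, then
$\mathbb P(|f-\phi(f)|\geq\varepsilon)=O(d^{-2})$ for all $f\in\cA$ and
$\varepsilon>0$.
\end{itemize}
\end{Thm}

\begin{proof}
By \eqref{poisson} and \eqref{ibp},
\[
E(fg)-E(f)E(g)=d^{-2}E\,\Gamma(g,K_df)=O(d^{-2}).
\]
Hence $\phi$ is multiplicative. Taking $g=\bar f$ and applying Chebyshev's
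inequality gives (ii).

For (i), consider products $x=a_1\cdots a_n$ in which each factor is a unitary
letter or a polynomial in $W$ that is centred for the limit state. Call $x$
\emph{reduced} if no two neighbouring factors are mutually inverse letters or
are both polynomials in $W$. It suffices to show that $\phi(\tr x)=0$ for
reduced $x$ with $n\geq1$, and we argue by induction on $n$. A single
polynomial in $W$ is centred by assumption.

If $a_n$ and $a_1$ are mutually inverse letters, cancel them under the trace.
If $n>1$ and both are polynomials in $W$, write $a_na_1$ as a scalar plus a
centred polynomial. In either case $\tr x$ is a combination of traces of
shorter nonempty reduced products.

In the remaining case, all rotations of $x$ are reduced and $x$ has $\nu\geq1$
unitary letters. Since $E(L\tr x)=0$, formulas \eqref{lap} and \eqref{cuts}
express $\nu\,\phi(\tr x)$ as a sum of terms
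$\pm2\,\phi(\tr x')\phi(\tr x'')$, where $x'$ and $x''$ are shorter nonempty
reduced products. These terms vanish.
\end{proof}

\begin{Rem}
Some hypothesis on adjoints is needed in (ii), although \cite{Co} does not
state one. If $W$ is $d^2$ times the matrix unit $E_{12}$, then all its moments
vanish, but $\tr(WU)=d\,U_{21}$ has variance $d$.
\end{Rem}

\section{The large dimension limit of the Itzykson--Zuber integral}\label{s:iz}

Let $X,Y$ be $d\times d$ matrices with $\tr X^j\to x_j$ and $\tr Y^j\to y_j$
for all $j$, and put
\[
F_d(z)=d^{-2}\log E\big(e^{zd\Tr(XUYU^*)}\big).
\]
For $\sigma\in\Sy q$, let $c(\sigma)$ be its number of cycles and $\Pi_\sigma$
the partition of $\{1,\ldots,q\}$ into its cycles. Let $\langle X\rangle_\sigma$
be the product of $\tr X^{j}$ over the cycle lengths $j$ of $\sigma$, and
$x_\sigma$ its limit. Define $\langle Y\rangle_\tau$ and $y_\tau$ likewise.
Partitions are ordered by refinement, $1_q$ is the largest one, and $\#\Pi$ is
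the number of blocks of $\Pi$.

We use two inequalities. First,
\begin{equation}\label{euler}
c(\sigma)+c(\tau)+c(\sigma\tau^{-1})\leq q+2\,\#(\Pi_\sigma\vee\Pi_\tau).
\end{equation}
This is Euler's formula for the bicoloured map with $q$ edges whose vertices
are the cycles of $\sigma$ and of $\tau^{-1}$ \cite[Chapter 1]{LZ}. Equality
means that each component is a sphere, and we then call $(\sigma,\tau)$
\emph{planar}. Second, if $\Pi,\Lambda\geq\Pi_\rho$ and $\Pi\vee\Lambda=1_q$,
then
\begin{equation}\label{tree}
\#\Pi+\#\Lambda\leq c(\rho)+1 .
\end{equation}
Indeed, each cycle of $\rho$ links a block of $\Pi$ to a block of $\Lambda$,
and the resulting graph is connected.

Let $\gamma(\rho)$ be the number \eqref{gamma} for the cycle lengths of $\rho$.
For $\Pi\geq\Pi_\rho$ put
\[
\gamma(\rho,\Pi)=\sum_{\Lambda}\ \prod_{V\in\Lambda}\gamma(\rho|_V),
\]
where $\Lambda\geq\Pi_\rho$ runs over the partitions with $\Pi\vee\Lambda=1_q$
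and equality in \eqref{tree}. The following is \cite[Theorem 4.2]{Co}, together
with the evaluation of its coefficients \cite[Theorem 2.12]{Co}.

\begin{Thm}\label{t:iz}
For every $q\geq1$,
\[
\lim_{d\to\infty}F_d^{(q)}(0)=
\sum_{\substack{\sigma,\tau\in\Sy q\\ (\sigma,\tau)\ \mathrm{planar}}}
x_\sigma\,y_\tau\;\gamma(\sigma\tau^{-1},\Pi_\sigma\vee\Pi_\tau).
\]
\end{Thm}

In order to prove it, we need the integration formula and the first order of
the cumulants of the Weingarten function.

\subsection{The exact formula from a Gaussian matrix}

Let $\chi^\lambda$ be the irreducible characters of $\Sy q$, and
$s_{\lambda,d}(1)$ the Schur polynomial evaluated at $d$ variables equal to $1$.
It is a polynomial in $d$, positive for $d\geq q$. Put
\[
\Omega_q=\sum_{\sigma\in\Sy q}d^{c(\sigma)}\sigma,\qquad
\Wg(\sigma)=\frac1{q!^2}\sum_{\lambda\vdash q}
\frac{\chi^\lambda(e)^2\chi^\lambda(\sigma)}{s_{\lambda,d}(1)} .
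\]

\begin{Thm}[{\cite[Theorem 2.1]{Co}}]\label{t:wg}
For $d\geq q$ we have $\Omega_q^{-1}=\sum_\sigma\Wg(\sigma)\sigma$, and
\[
E\Big(\prod_{r=1}^qU_{i_rj_r}\overline{U_{i'_rj'_r}}\Big)=
\sum_{\sigma,\tau\in\Sy q}\Wg(\sigma\tau^{-1})
\prod_{r=1}^q\delta_{i_{\sigma(r)}i'_r}\,\delta_{j_{\tau(r)}j'_r}.
\]
\end{Thm}

\begin{proof}
The elements $e_\lambda=\frac{\chi^\lambda(e)}{q!}\sum_\sigma
\chi^\lambda(\sigma)\sigma$ are orthogonal idempotents with sum $1$.
Frobenius' identity $d^{c(\sigma)}=\sum_\lambda
s_{\lambda,d}(1)\chi^\lambda(\sigma)$ \cite[I.7]{Ma} says that
$\Omega_q=\sum_\lambda q!\,s_{\lambda,d}(1)\chi^\lambda(e)^{-1}e_\lambda$.
Inverting each coefficient gives the first claim.

Let $\sigma$ act on $(\mathbb C^d)^{\otimes q}$ by the matrix with entries
$\prod_r\delta_{i_{\sigma(r)}i'_r}$. Let $G$ be a $d\times d$ matrix of
independent standard complex Gaussians, independent of $U$. For an operator $M$
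on $(\mathbb C^d)^{\otimes q}$ put
\[
\Psi(M)=E(U^{\otimes q}MU^{*\otimes q}),\qquad
\Phi(M)=E(G^{\otimes q}MG^{*\otimes q}).
\]
Wick's formula gives $\Phi(M)=\sum_\tau\Tr(M\tau^{-1})\tau$, and in particular
$\Phi(I)=\Omega_q$.

By invariance, $\Psi(M)$ commutes with $T^{\otimes q}$ for unitary $T$. It then
does so for every matrix $T$. Indeed, the commutator is polynomial in $T$, and
at $T=e^Z$ it is an entire function of $Z$ that vanishes on the anti-Hermitian
matrices. Since $GU$ has the law of $G$,
\[
\Phi(M)=\Phi(\Psi(M))=\Psi(M)\,\Phi(I)=\Psi(M)\,\Omega_q .
\]
Therefore
\begin{equation}\label{twirl}
\Psi(M)=\Phi(M)\,\Omega_q^{-1}
=\sum_{\sigma,\tau}\Wg(\sigma\tau^{-1})\Tr(M\tau^{-1})\,\sigma .
\end{equation}
Take for $M$ a matrix unit.
\end{proof}

\begin{Rem}
The identity $\Phi(M)=\Psi(M)\Phi(I)$ is due to Collins and \'Sniady \cite{CS},
who obtain it from Schur--Weyl duality. Reading $\Phi$ as a Gaussian average
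removes the need for the duality. The analogous device for a Gaussian vector is
well known \cite{Ha}. Other short derivations are in \cite{ZJ,No}.
\end{Rem}

\subsection{The first order of the cumulants of $\Wg$}

We regard $\Wg$ as a function of the cycle lengths with values in
$\mathbb Q(d)$. Its cumulants $w$ are defined recursively by
\begin{equation}\label{defw}
\Wg(\rho)=\sum_{\Lambda\geq\Pi_\rho}\ \prod_{V\in\Lambda}w(\rho|_V).
\end{equation}

\begin{Thm}\label{t:first}
For $\rho\in\Sy q$, we have
$w(\rho)=d^{\,2-2q-c(\rho)}\big(\gamma(\rho)+O(d^{-2})\big)$.
\end{Thm}

The proof rests on the following lemma. We use formal series in
$p=(p_1,p_2,\ldots)$. Summation indices are positive integers unless otherwise
indicated, and $b_k=(-1)^k\binom{2k}{k}$.

\begin{Lem}\label{l:quad}
Suppose that $V_1,V_2,\ldots\in\mathbb Q(d)[[p]]$ satisfy
\begin{equation}\label{quad}
d\,V_k+\sum_jp_jV_{k+j}+\sum_{a+b=k}V_aV_b=\delta_{k1}\qquad(k\geq1).
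\end{equation}
Then $2\,\partial V_k/\partial d=b_kv^{-2k}$, where $v$ is the series with
constant term $d$ such that $v=d+\sum_jb_jp_jv^{-2j}$.
\end{Lem}

\begin{proof}
Work in the ring $\mathbb Q(d)((x))[[p]]$. Let $R$ be the subring of series with
no positive power of $x$, and let a dot denote $\partial/\partial d$. Put
\[
Q=d+\sum_jp_jx^{-j}+2\sum_kV_kx^k .
\]
Equation \eqref{quad} says that $Q^2\in4x+R$. Differentiating, we get
$Q\dot Q\in R$. At $p=0$, both $Q$ and $\dot Q$ are power series in $x$, so
$Q\dot Q=d$ there. Hence $Q\dot Q$ is invertible in $R$. Let $v$ be its
coefficient of $x^0$. Then
\[
\dot Q^{-2}=Q^2\,(Q\dot Q)^{-2}\in4xv^{-2}+R .
\]
But $\dot Q=1+2\sum_k\dot V_kx^k$ is a power series in $x$ with constant term
$1$. So $\dot Q^{-2}=1+4xv^{-2}$, that is,
$\dot Q=1+\sum_kb_kv^{-2k}x^k$. Finally,
$v=[x^0](Q\dot Q)=d+\sum_jp_jb_jv^{-2j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}]
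Each element of $\Sy q$ is uniquely of the form $\sigma$ or $\sigma\cdot(i\,q)$,
with $\sigma\in\Sy{q-1}$ and $i<q$. Counting cycles gives
$\Omega_q=\Omega_{q-1}(d+\sum_{i<q}(i\,q))$, and so
\begin{equation}\label{jm}
\Big(d+\sum_{i<q}(i\,q)\Big)\Omega_q^{-1}=\Omega_{q-1}^{-1}.
\end{equation}
For $\alpha=(\alpha_1,\ldots,\alpha_n)$ write
$p^\alpha=\frac1{n!}\prod_ip_{\alpha_i}/\alpha_i$. Put
$Z=\sum_\alpha\Wg(\alpha)p^\alpha$, summed over all finite sequences, with
$\Wg(\emptyset)=1$. By \eqref{defw},
$\log Z=\sum_{\alpha\neq\emptyset}w(\alpha)p^\alpha$. The operator
$D_k=k\,\partial/\partial p_k$ replaces the coefficient of index $\alpha$ by
that of index $(k,\alpha)$.

In \eqref{jm}, take the coefficient of a permutation in which $q$ lies in a
cycle of length $k$. A transposition $(i\,q)$ either joins this cycle to
another one or cuts it in two. Thus
\[
\Big(dD_k+\sum_jp_jD_{k+j}+\sum_{a+b=k}D_aD_b\Big)Z=\delta_{k1}Z .
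\]
Divide by $Z$ and extract coefficients. In terms of
$g(\rho)=d^{\,2q+c(\rho)-2}w(\rho)$, we obtain
\begin{multline}\label{rec}
g(k,\alpha)+\sum_{i=1}^n\alpha_i\,g(k+\alpha_i,\alpha\setminus\alpha_i)
+d^{-2}\sum_{a+b=k}g(a,b,\alpha)\\
=\delta_{k1}\delta_{n0}-\sum_{a+b=k}\ \sum_{I\subset\{1,\ldots,n\}}
g(a,\alpha_I)\,g(b,\alpha_{I^c}).
\end{multline}
Fix $q=k+\sum_i\alpha_i$, and keep one such equation for each cycle type in
$\Sy q$. The right side involves only smaller values of $q$. Order the cycle
types by their number of cycles. The matrix on the left is then triangular with
unit diagonal, up to $O(d^{-2})$. By induction on $q$, we get
$g=g_0+O(d^{-2})$ for some numbers $g_0$. These satisfy all the equations
\eqref{rec} with the term in $d^{-2}$ deleted.

This means that the series
\[
V_k=\sum_\alpha g_0(k,\alpha)\,d^{\,1-2q-n}p^\alpha
\]
satisfy \eqref{quad}. Lagrange's formula for $v=d+\varphi(v)$ is
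\[
h(v)=h(d)+\sum_{n\geq1}\frac1{n!}
\frac{\partial^{n-1}}{\partial d^{n-1}}\big(h'(d)\varphi(d)^n\big).
\]
With $h(v)=v^{-2k}$ and $\varphi(v)=\sum_jb_jp_jv^{-2j}$, it gives
\[
v^{-2k}=2k\sum_\alpha(-1)^n\frac{(2q+n-1)!}{(2q)!}\,d^{-2q-n}
\Big(\prod_{i=1}^n\alpha_ib_{\alpha_i}\Big)p^\alpha .
\]
Comparing coefficients in Lemma~\ref{l:quad}, we find
\[
g_0(k,\alpha)=(-1)^{n+1}\frac{(2q+n-2)!}{(2q)!}\;kb_k
\prod_{i=1}^n\alpha_ib_{\alpha_i}=\gamma(k,\alpha).\qedhere
\]
\end{proof}

\begin{Rem}
Relation \eqref{jm} is the classical recursion for $\Wg$ \cite{Sa,CM,ZJ}, and
\eqref{rec} is a form of the join-cut recursion of \cite{GGN2}. Differentiating
a planar loop equation with respect to its size parameter is a familiar step in
the enumeration of maps \cite{Ey}. In Lemma~\ref{l:quad}, a factorization of
Wiener--Hopf type produces the square root, so that no solution has to be
guessed.
\end{Rem}

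\subsection{Proof of Theorem~\ref{t:iz}}

\begin{proof}
Let $d\geq q$, and write $\rho=\sigma\tau^{-1}$ and
$\Pi=\Pi_\sigma\vee\Pi_\tau$. By \eqref{twirl} and \eqref{defw},
\[
E\big((\Tr XUYU^*)^q\big)=\Tr\big(X^{\otimes q}\Psi(Y^{\otimes q})\big)
=\sum_{\sigma,\tau}\sum_{\Lambda\geq\Pi_\rho}d^{\,c(\sigma)+c(\tau)}
\langle X\rangle_\sigma\langle Y\rangle_\tau\prod_{V\in\Lambda}w(\rho|_V).
\]
A triple $(\sigma,\tau,\Lambda)$ splits uniquely along the blocks of
$\Pi\vee\Lambda$, and its weight is the product of the weights of the pieces.
By the moment-cumulant formula, the $q$-th cumulant of $\Tr XUYU^*$ is
therefore the same sum restricted to $\Pi\vee\Lambda=1_q$. This cumulant equals
$d^{2-q}F_d^{(q)}(0)$. Theorem~\ref{t:first} now gives
\begin{equation}\label{exact}
F_d^{(q)}(0)=\sum_{\substack{\sigma,\tau,\Lambda\\ \Pi\vee\Lambda=1_q}}
d^{\,\eta}\,\langle X\rangle_\sigma\langle Y\rangle_\tau
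\Big(\prod_{V\in\Lambda}\gamma(\rho|_V)+O(d^{-2})\Big),
\end{equation}
where
\[
\eta=\big[c(\sigma)+c(\tau)+c(\rho)-q-2\#\Pi\big]
+2\big[\#\Pi+\#\Lambda-c(\rho)-1\big].
\]
Both brackets are at most $0$, by \eqref{euler} and \eqref{tree}. The terms
that survive in the limit are those for which both vanish.
\end{proof}

\begin{Rem}
Our coefficient $\gamma(\rho,\Pi)$ is the one that \cite{Co} defines by a signed
count. Put $|\sigma|=q-c(\sigma)$. Collins' number is the coefficient of
$d^{-q-|\rho|-2(\#\Pi-1)}$ in the left side of
\[
\sum_{\substack{r\geq0,\ \sigma_1,\ldots,\sigma_r\neq e,\ 
\rho\sigma_1\cdots\sigma_r=e\\
\Pi\vee\Pi_{\sigma_1}\vee\cdots\vee\Pi_{\sigma_r}=1_q}}
(-1)^rd^{-q-|\sigma_1|-\cdots-|\sigma_r|}
=\sum_{\substack{\Lambda\geq\Pi_\rho\\ \Pi\vee\Lambda=1_q}}\
\prod_{V\in\Lambda}w(\rho|_V).
\]
To prove this identity, fix $\Pi'\geq\Pi$ and replace the condition ``$=1_q$''
by ``$\leq\Pi'$'' on both sides. The right side becomes
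$\prod_{V\in\Pi'}\Wg(\rho|_V)$. So does the left side, because it is a
coefficient of the geometric series for the inverse of
$\sum_{\Pi_\sigma\leq\Pi'}d^{c(\sigma)}\sigma$, and this element is the product
of the elements $\Omega$ of the blocks of $\Pi'$. M\"obius inversion in $\Pi'$
gives the identity. By Theorem~\ref{t:first} and \eqref{tree}, the required
coefficient of the right side is $\gamma(\rho,\Pi)$.
\end{Rem}

\subsection{The rank one scaling}

The link with the $R$-transform \cite[Theorem 4.5]{Co} follows from
\eqref{exact} by Collins' own argument.

\begin{Cor}
If $X$ is a projector of rank one, then $d\,F_d^{(q)}(0)$ converges to
$(q-1)!\,k_q$, where $k_q$ is the $q$-th free cumulant of the moments $(y_j)$.
\end{Cor}

\begin{proof}
Here $d\langle X\rangle_\sigma=d^{1-c(\sigma)}$, so only the $(q-1)!$ cycles
$\sigma$ of length $q$ contribute, and they contribute equally. Take
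$\sigma=(1\,2\cdots q)$. Then $\Pi=1_q$, and $\eta=0$ means that
$\Lambda=\Pi_\rho$ and $c(\tau)+c(\rho)=q+1$. The weight of such a $\tau$ is
$y_\tau$ times the product of
$\gamma(j)=(-1)^{j-1}\frac1j\binom{2j-2}{j-1}$ over the cycle lengths $j$ of
$\rho$. The map $\tau\mapsto\Pi_\tau$ is a bijection from these permutations to
the noncrossing partitions \cite{Bi}, and this product is the M\"obius function
of the interval $[\Pi_\tau,1_q]$ in the noncrossing lattice \cite{NS}. The sum
over $\tau$ is thus the defining formula for $k_q$.
\end{proof}

\section{Conclusion and numerical values}

The Main Theorem comes down to the identity \eqref{key} and the convergence of
$K_d$. The argument treats one Taylor coefficient at a time and gives no bound
that is uniform in its order. So, like \cite{Co}, it does not recover the
analytic results of \cite{GZ,CGM,GN}.

The first values of \eqref{gamma} are
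\[
\gamma(1)=1,\quad\gamma(2)=-1,\quad\gamma(1,1)=1,\quad\gamma(3)=2,\quad
\gamma(2,1)=-4,\quad\gamma(1,1,1)=8 .
\]
For example, $w(1,1)=\frac1{d^2(d^2-1)}$ and
$w(2,1)=\frac{-4}{d^2(d^2-1)(d^2-4)}$. When $x_1=y_1=0$, Theorem~\ref{t:iz}
gives for $q=2,3,4$ the limits
\[
x_2y_2,\qquad 2x_3y_3,\qquad
6x_4y_4-12x_4y_2^2-12x_2^2y_4+18x_2^2y_2^2 ,
\]
in agreement with the table in \cite[Section 5]{Co}.

\end{document}
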